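# A minimum principle proof of the Hörmander–Mikhlin theorem for Schur multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Hörmander–Mikhlin theorem for Schur multipliers of Conde-Alonso, González-Pérez, Parcet and Tablate. It covers every dimension and gives complete boundedness with the optimal dependence on $p$. The noncommutative part consists of minimizing one explicit function of a projection matrix and applying the second derivative test. The Euclidean part consists of the Leibniz rule and Hardy's inequality. One further scalar estimate gives the Sobolev form of the theorem.

## 1. Introduction

### The theorem

Let $M$ be a bounded measurable function on $\mathbb R^n\times\mathbb R^n$. The Schur multiplier $S_M$ multiplies the kernel of a Hilbert–Schmidt operator by $M$. We write $\|S_M\|_{\mathrm{cb},p}$ for the least $C$ such that
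$$\|S_MX\|_p\le C\|X\|_p$$
for all $r\ge1$ and all operators $X\in S_2\cap S_p$ on $L_2(\mathbb R^n;\mathbb C^r)$. Here $S_p$ is the Schatten class. The diagonal is a null set, so we always set $M(x,x)=0$. Put
$$p^*=\max\Big\{p,\frac p{p-1}\Big\}\le\frac{p^2}{p-1},\qquad k=\Big\lfloor\frac n2\Big\rfloor+1.$$

A *section* of $M$ is a function on $\mathbb R^n\setminus\{0\}$ of the form $m(\xi)=M(x,x+\xi)$ or $m(\xi)=M(x+\xi,x)$, with $x$ fixed. Fix a smooth radial function $\psi$, supported in $\{1/2\le|\xi|\le2\}$, whose dilates $\psi_j=\psi(2^{-j}\,\cdot)$, $j\in\mathbb Z$, sum to $1$ away from the origin. Taking suprema over all sections $m$, define
$$\|M\|_{\rm Mik}=\sup_m\max_{0\le l\le k}\sup_{\xi\ne0}|\xi|^l|\nabla^lm(\xi)|,\qquad
\|M\|_{(\sigma)}=\sup_m\sup_{j\in\mathbb Z}\|\psi\,m(2^j\,\cdot)\|_{H^\sigma}.$$
Here $|\nabla^lm|$ is the Euclidean norm of the tensor of all derivatives of order $l$.

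**Theorem A** ([1, Theorems A and A′]). *Let $1<p<\infty$.*

1. *If $M$ is $C^k$ off the diagonal, then $\|S_M\|_{\mathrm{cb},p}\le C_n\,p^*\,\|M\|_{\rm Mik}$.*
2. *If $\sigma>n/2$, then $\|S_M\|_{\mathrm{cb},p}\le C_{n,\sigma}\,p^*\,\|M\|_{(\sigma)}$.*

The two norms of $M$ are equivalent to those used in [1]. The order $p^*$ is optimal, as triangular truncation shows.

### Previous proofs

- Conde-Alonso, González-Pérez, Parcet and Tablate [1] transfer the problem to operator-valued Calderón–Zygmund operators and prove row and column BMO estimates. They then interpolate, using noncommutative martingale inequalities with constants of optimal order.
- González-Pérez, Parcet, Pérez García and Ricard [2] give a simpler proof of boundedness through Riesz–Schur transforms. It uses the boundedness of triangular truncation and the noncommutative Khintchine inequalities. Their basic criterion has a constant of order $(p^*)^{5/2}$.
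- Tian [3] proves the weak type $(1,1)$ estimate under the hypothesis of part 1. His proof uses Cuculescu's projections, adjacent dyadic grids and tensor polynomial interpolation.
- Mei [4] gives a short proof of the BMO estimate for $n=1$. He uses Hardy's inequality to dominate Poisson variances in the operator order, and announces a higher-dimensional extension. The $S_p$ bound then comes from the Junge–Mei interpolation theorem [5].

### What is new

The contribution of this paper is the proof. It uses no BMO space, interpolation theorem, singular integral, martingale or Khintchine inequality, and it does not assume that triangular truncation is bounded. Part 1 needs no decomposition into scales. Beyond linear algebra, the only facts used about Schatten norms are the triangle inequality and duality.

The proof goes through the following criterion, which has an explicit constant.

**Theorem B.** *Let $\mathcal H$ be an inner product space of complex functions on a set $\Omega$, not necessarily complete, on which $f\mapsto\bar f$ is an isometry. Suppose that the functional $f\mapsto f(x)-f(y)$ is bounded and nonzero whenever $x\ne y$.*

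*Let $M:\Omega\times\Omega\to\mathbb C$ vanish on the diagonal. Suppose that for all $x\in\Omega$ and $f\in\mathcal H$, and for both $\mu=M(x,\cdot)$ and $\mu=M(\cdot,x)$,*
$$\mu\cdot(f-f(x))\in\mathcal H\qquad\text{and}\qquad\|\mu\cdot(f-f(x))\|_{\mathcal H}\le K\|f\|_{\mathcal H}.\tag{1}$$
*Then for $1<p<\infty$, all $x_1,\dots,x_d\in\Omega$ (repetitions allowed) and all $d\times d$ matrices $X$,*
$$\big\|\big(M(x_a,x_b)X_{ab}\big)_{a,b}\big\|_p\le\sqrt{2e}\;p^*K\,\|X\|_p.$$

For odd $n$, this gives $C_n=\sqrt{2e}\,3^k$ in Theorem A. We do not reprove the endpoint estimates of [1, 3, 4].

Several ideas have earlier sources. Deducing norm bounds from domination of gradients is Burkholder's principle of differential subordination [6]. Jiao, Osękowski and Wu [7] proved noncommutative versions of optimal order, including one for semigroups, using good-$\lambda$ inequalities and Cuculescu's projections [8]. Lemma 1 below is modelled on their estimate in [7, §3.2], with two simplifications. A single minimization replaces the martingale and the recursive construction of projections. An added linear term removes the projection from the conclusion, so projections at different levels never have to be compared.

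On the Euclidean side, the case $n=1$ of Section 4 is an infinitesimal form of Mei's domination estimate [4]. The use of a Sobolev space of order $n/2+\epsilon$ as the underlying Hilbert space goes back to Junge, Mei and Parcet [9].

## 2. The minimum principle

Fix finitely many Hermitian matrices $D_j$ of the same size, and put
$$\delta_jX=i[D_j,X],\qquad \Delta=\sum_j\delta_j^2,\qquad \Gamma(X)=\sum_j(\delta_jX)^*(\delta_jX).$$
Throughout this section, $(A_t)_{t\ge0}$ and $(B_t)_{t\ge 0}$ are Hermitian solutions of the heat equation $\partial_tX_t=\Delta X_t$ such that
$$\Gamma(B_t)\le\Gamma(A_t)\quad\text{for all }t\ge0,\qquad\qquad \lim_{t\to\infty}B_t=0.\tag{2}$$

We write $H_+$ for the positive part of a Hermitian matrix $H$. Recall that $\operatorname{tr}H_+=\max_Q\operatorname{tr}(QH)$, where $Q$ ranges over the orthogonal projections. In particular, $\operatorname{tr}H_+$ is increasing in $H$.

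**Lemma 1.** *For all $\lambda,c>0$,*
$$\operatorname{tr}\,(B_0-\lambda)_+^2\le2\operatorname{tr}\big(A_0^2+c(B_0-\lambda)\big)_+.$$

*Proof.* Put $Y_t=B_t-\lambda$. This also solves the heat equation, and $\delta_jY_t=\delta_jB_t$. Choose $T>0$ with $Y_T\le0$, and fix $\varepsilon>0$.

Call a pair $(R,t)$ *admissible* if $R$ is an orthogonal projection, $0\le t\le T$ and $RY_tR\le0$. The admissible pairs form a compact set containing $(1,T)$. On this set, minimize
$$F(R,t)=\|Y_t-RY_tR\|_2^2-2\operatorname{tr}\big[(1-R)(A_t^2+cY_t)\big]+\varepsilon t.$$
Among the minimizers choose $(R,t)$ with $R$ of least rank, and put $Q=1-R$.

*Step 1: the constraint is not active.* We claim that $RY_tR$ is negative definite on the range of $R$ (a vacuous statement if $R=0$). Otherwise it annihilates a unit vector $h$ in that range. Then $\langle Y_th,h\rangle=0$, and the projection $R'=R-hh^*$ satisfies $R'Y_tR'=RY_tR$. So $(R',t)$ is admissible and
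$$F(R',t)=F(R,t)-2|A_th|^2\le F(R,t).$$
This contradicts the choice of $R$, and proves the claim. It follows that $(U^*RU,t')$ is admissible for all unitaries $U$ near $1$ and all $t'\in[0,T]$ near $t$.

*Step 2: the minimum occurs at $t=0$.* On pairs of Hermitian matrices, define the quadratic form $q$ and the quadratic polynomial $\Phi$ by
$$q(A,Y)=\|Y-RYR\|_2^2-2\operatorname{tr}(QA^2),\qquad \Phi(A,Y)=q(A,Y)-2c\operatorname{tr}(QY).$$
By unitary invariance of the trace,
$$F(U^*RU,t')=\Phi(UA_{t'}U^*,UY_{t'}U^*)+\varepsilon t'.$$

Take $t'=t$ and $U=e^{isD_j}$, so that $UXU^*=X+s\,\delta_jX+\frac{s^2}2\delta_j^2X+O(s^3)$. By Step 1, the resulting function of $s$ has a local minimum at $0$. Let $\Phi'$ be the differential of $\Phi$ at $(A_t,Y_t)$. The second derivative test gives
$$\Phi'(\delta_j^2A_t,\delta_j^2Y_t)+2q(\delta_jA_t,\delta_jB_t)\ge0.$$

For Hermitian $H$, the block decomposition with respect to $R$ and $Q$ shows that
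$$\|H-RHR\|_2^2=\|QHQ\|_2^2+2\|QHR\|_2^2\le2\operatorname{tr}(QH^2).$$
Hence $q(G,H)\le2\operatorname{tr}[Q(H^2-G^2)]$ for Hermitian $G,H$. Summing over $j$ and using the heat equation and (2), we obtain
$$\partial_tF(R,t)=\Phi'(\Delta A_t,\Delta Y_t)+\varepsilon\ \ge\ 4\operatorname{tr}\big[Q\big(\Gamma(A_t)-\Gamma(B_t)\big)\big]+\varepsilon\ >\ 0.$$
If $t$ were positive, decreasing it slightly would keep the pair admissible and would decrease $F$. So $t=0$.

*Step 3: conclusion.* We now have $F(R,0)\le F(1,T)=\varepsilon T$. With $Y=Y_0$, this gives
$$\|Y-RYR\|_2^2\le2\operatorname{tr}(A_0^2+cY)_++\varepsilon T.$$
Since $RYR\le0$,
$$\|Y_+\|_2^2=\operatorname{tr}(Y_+Y)\le\operatorname{tr}\big[Y_+(Y-RYR)\big]\le\|Y_+\|_2\,\|Y-RYR\|_2.$$
Thus $\|Y_+\|_2\le\|Y-RYR\|_2$. Let $\varepsilon\to0$. $\square$

**Proposition 2.** *For $2<p<\infty$, we have $\|B_0\|_p\le\sqrt{2e\,p(p-1)}\;\|A_0\|_p$.*

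*Proof.* Write $A=A_0$ and $B=B_0$. Put $\kappa=4e(p-1)$ and $Z=(B^2+\kappa A^2)^{1/2}$. Hypothesis (2) also holds with $-B_t$ in place of $B_t$, so we may apply Lemma 1 to both signs, with $c=2\lambda/\kappa$. Since $2\lambda(\pm B-\lambda)\le B^2-\lambda^2$, adding the two inequalities gives
$$\operatorname{tr}\,(|B|-\lambda)_+^2\le\frac4\kappa\operatorname{tr}\,(Z^2-\lambda^2)_+.$$
Integrate against $\lambda^{p-3}\,d\lambda$. For $s\ge0$,
$$\int_0^s(s-\lambda)^2\lambda^{p-3}d\lambda=\frac{2s^p}{p(p-1)(p-2)},\qquad
\int_0^s(s^2-\lambda^2)\lambda^{p-3}d\lambda=\frac{2s^p}{p(p-2)}.$$
We get $\|B\|_p^p\le\frac{4(p-1)}\kappa\|Z\|_p^p=e^{-1}\|Z\|_p^p$. By the triangle inequality in $S_{p/2}$,
$$\Big(1+\frac2p\Big)\|B\|_p^2\le e^{2/p}\|B\|_p^2\le\|Z^2\|_{p/2}\le\|B\|_p^2+\kappa\|A\|_p^2.$$
Therefore $\|B\|_p^2\le\frac{p\kappa}2\|A\|_p^2$, as claimed. $\square$

## 3. Schur multipliers

**Proof of Theorem B.** Write $SX=(M(x_a,x_b)X_{ab})_{a,b}$. The map $S$ is its own adjoint for the bilinear pairing $\sum_{a,b}X_{ab}X'_{ab}$. By duality and continuity in $p$, we may therefore assume $p>2$.

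The functionals $f\mapsto f(x_a)-f(x_1)$, $1\le a\le d$, belong to the Hilbert space $\mathcal H^*$. Their Gram matrix is real, because conjugation is an isometry of $\mathcal H$. Choose $v_1,\dots,v_d\in\mathbb R^d$ with the same Gram matrix. Note that $v_a=v_b$ only if $x_a=x_b$.

Let $D_j$ be the diagonal matrix whose $a$-th entry is the $j$-th coordinate of $v_a$. For $h\in\mathbb C^d$,
$$\begin{aligned}\langle\Gamma(X)h,h\rangle&=\sum_a\Big|\sum_bX_{ab}h_b\,(v_b-v_a)\Big|^2\\
&=\sum_a\ \sup_{\|f\|_{\mathcal H}\le1}\Big|\sum_bX_{ab}h_b\,\big(f(x_b)-f(x_a)\big)\Big|^2.\end{aligned}$$
In the $a$-th term, replacing $X$ by $SX$ has the same effect as replacing $f$ by $M(x_a,\cdot)(f-f(x_a))$. So (1) gives the first of the two inequalities
$$\Gamma(SX)\le K^2\,\Gamma(X),\qquad \Gamma((SX)^*)\le K^2\,\Gamma(X^*).\tag{3}$$
The second is the first applied to $X^*$ and the symbol $\overline{M(y,x)}$, which also satisfies (1).

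The solution of the heat equation starting at $X$ is
$$X_t=\big(e^{-t|v_a-v_b|^2}X_{ab}\big)_{a,b}.$$
Hence $SX_t$ is also a solution, and $SX_t\to0$ because $M$ vanishes on the diagonal. Now use the matrices $D_j\oplus D_j$ and put
$$A_t=K\begin{pmatrix}0&X_t\\X_t^*&0\end{pmatrix},\qquad B_t=\begin{pmatrix}0&SX_t\\(SX_t)^*&0\end{pmatrix}.$$
These are Hermitian solutions of the heat equation, with
$$\Gamma(A_t)=K^2\big(\Gamma(X_t^*)\oplus\Gamma(X_t)\big),\qquad \Gamma(B_t)=\Gamma((SX_t)^*)\oplus\Gamma(SX_t).$$
So (3), applied to $X_t$, gives (2). Since $\|A_0\|_p=2^{1/p}K\|X\|_p$ and $\|B_0\|_p=2^{1/p}\|SX\|_p$, Proposition 2 finishes the proof. $\square$

The passage from matrices to kernels is standard. We include it for completeness.

**Lemma 3.** *Let $M$ be a bounded function on $\mathbb R^n\times\mathbb R^n$ that is continuous off the diagonal. Suppose that every finite matrix $(M(x_a,x_b))_{a,b}$, with repetitions allowed, has Schur multiplier norm at most $C$ on $S_{p^*}$. Then $\|S_M\|_{\mathrm{cb},p}\le C$.*

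*Proof.* By duality we may assume $p\ge2$, so that $\|\cdot\|_p\le\|\cdot\|_2$. Since $S_M$ is bounded on $S_2$, it suffices to treat operators $X$ in a dense subset of $S_2$. We take those whose matrix-valued kernel is a finite combination of indicators of dyadic cubes.

Define $M_N(x,y)=M(c_I,c_J)$, where $I\ni x$ and $J\ni y$ are dyadic cubes of side $2^{-N}$ with centres $c_I$ and $c_J$. For large $N$, both $X$ and $S_{M_N}X$ are finite matrices in the orthonormal system $|I|^{-1/2}\mathbf 1_I\otimes e_s$, $1\le s\le r$. The hypothesis, with each centre repeated $r$ times, gives $\|S_{M_N}X\|_p\le C\|X\|_p$. By dominated convergence, $S_{M_N}X\to S_MX$ in $S_2$, hence in $S_p$. $\square$

## 4. Proof of Theorem A, part 1

We normalize the Fourier transform by $f(\xi)=\int\hat f(z)e^{iz\cdot\xi}\,dz$. Let $n/2<\sigma<n/2+1$ and $f\in H^\sigma(\mathbb R^n)$. Cauchy–Schwarz gives the Sobolev inequality
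$$\begin{aligned}|f(x)-f(y)|&\le\Big(\int\frac{|e^{iz\cdot(x-y)}-1|^2}{|z|^{2\sigma}}\,dz\Big)^{1/2}\big\||z|^\sigma\hat f\big\|_2\\
&=C_{n,\sigma}\,|x-y|^{\sigma-n/2}\,\big\||z|^\sigma\hat f\big\|_2.\end{aligned}\tag{4}$$

By Lemma 3, it suffices to bound the multiplier $(M(x_a,x_b))$ for a fixed finite list of points. Fix an even function $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$.

**We may assume that $n$ is odd, that is, $n=2k-1$.** If $n$ is even, then $n+1=2k-1$. Regard the points as lying in $\mathbb R^n\times\{0\}\subset\mathbb R^{n+1}$, and extend $M$ by
$$\widetilde M\big((x,s),(y,t)\big)=M(x,y)\,\chi\Big(\frac{s-t}{|x-y|}\Big),$$
with value $0$ when $x=y$. The sections of $\widetilde M$ are the functions $m(\xi)\chi(\tau/|\xi|)$. The second factor is smooth and homogeneous of degree $0$ on $\mathbb R^{n+1}\setminus\{0\}$. On its support, $|\xi|$ is comparable to $|(\xi,\tau)|$. By the Leibniz rule, $\|\widetilde M\|_{\rm Mik}\le C_n\|M\|_{\rm Mik}$.

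**We may assume that every section has compact support in $\mathbb R^n\setminus\{0\}$.** Multiply $M$ by $\chi(\varepsilon\log|x-y|)$. For small $\varepsilon$ this leaves the finite matrix unchanged, and it increases $\|M\|_{\rm Mik}$ by a factor of at most $1+O(\varepsilon)$.

**Verification of (1).** Let $\mathcal H=C_c^k(\mathbb R^n)$, with $\|f\|_{\mathcal H}=\|\nabla^kf\|_2$. By Plancherel and (4) with $\sigma=k=(n+1)/2$, this space satisfies the assumptions of Theorem B. By translation invariance, it remains to estimate $\|mg\|_{\mathcal H}$, where $m$ is a section, $f\in\mathcal H$ and $g=f-f(0)$. Note that $mg\in\mathcal H$.

For $0\le l\le k$, put $I_l=\big\||\xi|^{l-k}\nabla^lg\big\|_2$. Since $n=2k-1$, polar coordinates give
$$I_l^2=\int_{S^{n-1}}\int_0^\infty r^{2l-2}\,|\nabla^lg(r\omega)|^2\,dr\,d\omega.$$
The function $g$ is $O(|\xi|)$ at the origin and constant near infinity. Hence $I_l$ is finite, and $r^{2l-1}|\nabla^lg(r\omega)|^2$ tends to $0$ both as $r\to0$ and as $r\to\infty$. For $l<k$, integration by parts and Cauchy–Schwarz give Hardy's inequality:
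$$|2l-1|\,I_l^2=\Big|\int_{S^{n-1}}\int_0^\infty r^{2l-1}\,\partial_r|\nabla^lg(r\omega)|^2\,dr\,d\omega\Big|\le2I_lI_{l+1}.$$
Thus $I_l\le2^{k-l}I_k=2^{k-l}\|f\|_{\mathcal H}$. By the Leibniz rule,
$$\|\nabla^k(mg)\|_2\le\sum_{l=0}^k\binom kl\big\||\xi|^{k-l}\nabla^{k-l}m\big\|_\infty\,I_l\le3^k\,\|M\|_{\rm Mik}\,\|f\|_{\mathcal H}.$$
So (1) holds with $K=3^k\|M\|_{\rm Mik}$, and Theorem B completes the proof. $\square$

## 5. Proof of Theorem A, part 2

Only the scalar estimate (1) needs a new proof. Estimates of this kind are classical in the theory of $L_2$ multipliers with power weights; compare [10]. We give a direct argument. Implicit constants depend only on $n$, $\sigma$ and the fixed cutoffs.

Decreasing $\sigma$ if necessary, assume $\sigma=n/2+\epsilon$ with $0<\epsilon\le1/4$. Suppose $\|M\|_{(\sigma)}<\infty$. By (4), away from the diagonal and up to null sets, $M$ is locally Hölder continuous in each variable, uniformly in the other. So it agrees almost everywhere with a function that is continuous off the diagonal, and we use this representative. Its sections obey the same bound: for almost every $x$ by Fubini's theorem, and then for every $x$ by continuity and Fatou's lemma.

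Let $\Lambda$ be the Fourier multiplier with symbol $|z|^\sigma$. Take $\mathcal H=H^\sigma(\mathbb R^n)$ with the homogeneous norm $\|f\|_{\mathcal H}=\|\Lambda f\|_2$. By (4), it satisfies the assumptions of Theorem B.

Multiplying $M$ by $\sum_{|j|\le J}\psi_j(x-y)$ leaves a given finite matrix unchanged when $J$ is large. By Theorem B and Lemma 3, it therefore suffices to prove, uniformly in $J$, that
$$\Big\|\sum_{|j|\le J}\psi_j\,m\,g\Big\|_{\mathcal H}\lesssim\|M\|_{(\sigma)}\|f\|_{\mathcal H},\qquad g=f-f(0),\tag{5}$$
for all sections $m$ and all $f\in\mathcal H$. Fix $\varphi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ on the support of $\psi$, and put $\varphi_j=\varphi(2^{-j}\,\cdot)$. Inequality (5) follows by combining the three estimates below.

**(a) One scale:** $\|\psi_jmg\|_{\mathcal H}\lesssim\|M\|_{(\sigma)}\|\varphi_jg\|_{\mathcal H}$.

By dilation we may take $j=0$. Since $\sigma>n/2$, the space $H^\sigma$ is an algebra. So $\psi mg\in H^\sigma$ and
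$$\|\psi mg\|_{\mathcal H}\lesssim\|\psi m\|_{H^\sigma}\|\varphi g\|_{H^\sigma}.$$
The function $\varphi g$ vanishes at $0$ and is supported in a fixed ball. Hence (4) gives $\|\varphi g\|_2\lesssim\|\varphi g\|_{\mathcal H}$, and so $\|\varphi g\|_{H^\sigma}\lesssim\|\varphi g\|_{\mathcal H}$.

**(b) Summing the scales:** $\big\|\sum_{|j|\le J}\psi_jmg\big\|_{\mathcal H}^2\lesssim\sum_j\|\psi_jmg\|_{\mathcal H}^2$.

Fix an integer $N>\sigma$. By Plancherel and homogeneity, there is a constant $c>0$ such that, for all $u\in H^\sigma$,
$$\|u\|_{\mathcal H}^2=c\iint\Big|\sum_{l=0}^N(-1)^l\binom Nlu(\xi+l\eta)\Big|^2\frac{d\xi\,d\eta}{|\eta|^{n+2\sigma}}.$$
At any point, at most two of the $\psi_j$ are nonzero. So for each $(\xi,\eta)$, the finite difference of $\psi_jmg$ is nonzero for at most $2(N+1)$ indices $j$. Cauchy–Schwarz under the integral proves (b).

**(c) Localization:** $\sum_j\|\varphi_jg\|_{\mathcal H}^2\lesssim\|f\|_{\mathcal H}^2$.

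Put $E=\Lambda(\varphi g)-\varphi\Lambda f$. Since $f(0)=\int\hat f$,
$$\hat E(w)=\int\Big[\big(|w|^\sigma-|z|^\sigma\big)\hat\varphi(w-z)-|w|^\sigma\hat\varphi(w)\Big]\hat f(z)\,dz.$$
For $|z|\le1$, rewrite the bracket as
$$|w|^\sigma\big(\hat\varphi(w-z)-\hat\varphi(w)\big)-|z|^\sigma\hat\varphi(w-z).$$
Its norm in $L_2(dw)$ is $\lesssim|z|+|z|^\sigma\lesssim|z|^{1/2}$. For $|z|>1$, we use
$$\big||w|^\sigma-|z|^\sigma\big|\lesssim|z|^{\sigma-1/2}(1+|w-z|)^\sigma.$$
This follows from subadditivity if $\sigma\le1$, and from the mean value theorem if $\sigma>1$. The inequalities of Minkowski and Young now give
$$\|E\|_2\lesssim\int\min(1,|z|^{1/2})\,|\hat f(z)|\,dz+\big\|\mathbf 1_{|z|>1}|z|^{\sigma-1/2}\hat f\big\|_2.$$

Put $\rho(z)=\min(|z|,|z|^{-1})^{\epsilon/2}$. Both terms on the right are $\lesssim\|\rho\,|z|^\sigma\hat f\|_2$. For the second this is a pointwise bound. For the first it follows from Cauchy–Schwarz, because $|z|^{1-3\epsilon-n}$ is integrable on $\{|z|\le1\}$ and $|z|^{-\epsilon-n}$ is integrable on $\{|z|>1\}$.

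Applying this estimate to $f(2^j\,\cdot)$ and rescaling, we obtain
$$\|\varphi_jg\|_{\mathcal H}^2\lesssim\|\varphi_j\Lambda f\|_2^2+\int\rho(2^jz)^2\,|z|^{2\sigma}|\hat f(z)|^2\,dz.$$
The functions $\sum_j|\varphi_j|^2$ and $\sum_j\rho(2^j\,\cdot)^2$ are bounded, so summing over $j$ proves (c). This establishes (5) and completes the proof of Theorem A. $\square$
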